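# The weighted diameter of Ramanujan graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain sharp asymptotics for the typical distance, the flooding time and the diameter of first-passage percolation on deterministic sparse graphs, under a spectral hypothesis. With exponential weights, every sequence of $d$-regular Ramanujan graphs, $d\ge3$, has weighted diameter $(\frac1{d-2}+\frac2d+o(1))\log n$, as does a random regular graph. For bounded weights, we find the exact condition under which an asymptotically optimal spectral gap forces the random-graph value. We also determine the broadcast time of the push protocol on all Ramanujan graphs of degree $d\ge4$.

**Keywords.** First-passage percolation, weighted diameter, Ramanujan graphs, rumor spreading.

## 1. Introduction and main results

Attach independent, identically distributed positive weights $w_e$ to the edges of a connected graph $G$ on $n$ vertices. Let $\mathrm{dist}_w(u,v)$ be the least total weight of a path from $u$ to $v$, and put
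$$\mathrm{flood}_w(u)=\max_v \mathrm{dist}_w(u,v),\qquad \mathrm{diam}_w(G)=\max_u\mathrm{flood}_w(u).$$
If the weights are transmission delays, these are the times needed to inform the whole network from a given source and from the worst source.

Janson [13] found these quantities for the complete graph. For exponential weights, Ding, Kim, Lubetzky and Peres [9] found the diameter of the random regular graph, and Amini and Lelarge [4] that of a random graph with given degrees. General weights were treated by Bhamidi, van der Hofstad and Hooghiemstra [7] for the typical distance, and by Mountford and Saliba [17] for the flooding time and the diameter.

The proofs for sparse graphs generate the graph while exploring it. They do not tell us which property of a network is responsible for the formulas, and they say nothing about any particular network. In this paper the graph is deterministic, and its randomness is replaced by a hypothesis on its spectrum.

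### 1.1. Graphs with a non-backtracking spectral gap

Let $A_k(x,y)$ be the number of non-backtracking walks of length $k$ from $x$ to $y$, and let $\partial S$ be the set of edges leaving a vertex set $S$. We write $f\lesssim g$ for $f\le n^{o(1)}g$.

**Condition 1.1.** The graphs $G_n$ are simple and connected, have $n$ vertices, and have degrees between two constants $\delta\ge3$ and $\Delta$. There are constants $\nu>1$, $\rho\in[\sqrt\nu,\nu)$, $h>0$ and $q\in\mathbb N$ with the following properties.

(i) For each $C$, uniformly in $k\le C\log n$, the row sums of $A_k$ are $\lesssim\nu^k$. Moreover $A_k=M_k+E_k$ for symmetric matrices with
$$0\le M_k(x,y)\lesssim \nu^k/n,\qquad \|E_k\|_{\ell^2\to\ell^2}\lesssim\rho^k,$$
and $(M_k+\dots+M_{k+q})(x,y)\gtrsim\nu^k/n$ when $k\ge\log_\nu n$.

(ii) We have $|\partial S|\ge h|S|$ whenever $|S|\le\sqrt n$. For each $K$ and all large $n$, we have $|\partial S|\ge\delta$ whenever $1\le|S|\le K$. There are $n^{1-o(1)}$ vertices of degree $\delta$.

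A sequence of connected $d$-regular graphs is *asymptotically Ramanujan* if all adjacency eigenvalues other than $\pm d$ have absolute value at most $2\sqrt{d-1}+o(1)$. This includes the Ramanujan graphs of [15] and [16], as well as random regular graphs [11].

We check in the Appendix that every such sequence satisfies Condition 1.1 with $\delta=d$, $\nu=d-1$ and $\rho=\sqrt\nu$. No assumption on short cycles is needed. The condition also holds in probability, with $\rho=\sqrt\nu$, for random lifts of any fixed connected graph of minimum degree at least three.

### 1.2. Main results

In the statements below, $u=u_n$ is an arbitrary vertex and $v$ is a uniformly chosen vertex. We begin with exponential weights.

**Theorem 1.2.** *Assume Condition 1.1 with $\rho=\sqrt\nu$, and let the weights be exponential with rate one. Then*
$$\frac{\mathrm{dist}_w(u,v)}{\log n}\xrightarrow{p}\frac1{\nu-1},\qquad
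\frac{\mathrm{flood}_w(u)}{\log n}\xrightarrow{p}\frac1{\nu-1}+\frac1\delta,\qquad
\frac{\mathrm{diam}_w(G_n)}{\log n}\xrightarrow{p}\frac1{\nu-1}+\frac2\delta .$$
*In particular, this holds with $\nu=d-1$ and $\delta=d$ for every asymptotically Ramanujan sequence of degree $d\ge3$. It also holds for connected $d$-regular graphs of girth $\Omega(\log n)$ whose eigenvalues other than $\pm d$ have absolute value at most $d/e$.*

Now let $w>0$ be a general weight such that $-x^{-1}\log\mathbb P(w>x)\to c\in(0,\infty]$ as $x\to\infty$. Put
$$\Gamma=\delta c,\qquad \psi(\theta)=-\log\mathbb Ee^{-\theta w},$$
and define $\alpha>0$ by $\psi(\alpha)=\log\nu$. For $a\ge1$ set
$$\tau(a)=\sup_{\theta>0}\frac{1-a+a\psi(\theta)/\log\nu}{\theta},\qquad a_*=\frac{\log\nu}{\alpha\psi'(\alpha)}\ge1. \tag{1.1}$$
The first moment predicts that $\tau(a)\log n$ is the least weight of a path with $a\log_\nu n$ edges between two typical vertices. The function $\tau$ attains its minimum $1/\alpha$ at $a_*$.

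**Theorem 1.3.** *Assume Condition 1.1 and one of the following:*

- *(R) $\rho=\sqrt\nu$;*
- *(G) the girth of $G_n$ is $\Omega(\log n)$, and $\rho\le\nu^{1-1/a_*}$.*

*Put $\Theta=0$ if (G) holds or if $a_*\ge2$. Otherwise put*
$$\Theta=\max\Big\{0,\ \max_{a_*\le a\le2}\Big(\tau(a)-\frac1\alpha-\frac{(a-1)^2}{\Gamma}\Big)\Big\}.$$
*Then $\mathrm{dist}_w(u,v)/\log n\xrightarrow{p}1/\alpha$, and every optimal path from $u$ to $v$ has $(a_*+o_p(1))\log_\nu n$ edges. Moreover,*
$$\frac1\alpha+\frac1\Gamma-o_p(1)\le\frac{\mathrm{flood}_w(u)}{\log n}\le\frac1\alpha+\frac1\Gamma+\Theta+o_p(1),\tag{1.2}$$
$$\frac1\alpha+\frac2\Gamma-o_p(1)\le\frac{\mathrm{diam}_w(G_n)}{\log n}\le\frac1\alpha+\frac2\Gamma+\Theta+o_p(1).\tag{1.3}$$

When $\Theta=0$, the limits are those of the random graph. The next theorem shows that $\Theta$ cannot be dropped, and that it is optimal for bounded weights.

**Theorem 1.4.** *Let $d\ge3$ and $\nu=d-1$. If $a_*<2$, there is an asymptotically Ramanujan sequence of degree $d$ with vertices $u_n,u'_n$ such that*
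$$\mathrm{dist}_w(u_n,u_n')/\log n\xrightarrow{p}\tau(2)>1/\alpha .$$
*Suppose further that $c=\infty$, as is the case for bounded weights. Then $\mathrm{diam}_w/\log n\xrightarrow{p}1/\alpha$ for all asymptotically Ramanujan sequences of degree $d$ if and only if $a_*\ge2$. If $a_*<2$, the largest possible limit is $\tau(2)$.*

For example, let the weights be uniform on $[0,1]$. Then $a_*>\log\nu$, while for $\nu=2,\dots,7$ the values of $a_*$ are about $1.17,\ 1.34,\ 1.51,\ 1.67,\ 1.82,\ 1.96$. So the random-graph value is forced exactly when $d\ge9$.

The method also applies to the *push protocol*. In each round of this protocol, every informed vertex passes a message to a uniformly chosen neighbor. Put
$$C_d=\frac1{\log(2(1-1/d))}-\frac1{d\log(1-1/d)}.$$

**Theorem 1.5.** *On every asymptotically Ramanujan sequence of degree $d\ge4$, the push protocol started at $u$ informs all vertices in $(C_d+o_p(1))\log n$ rounds. For $d=3$ this fails for some sequence and some source.*

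Let us compare these results with earlier work. Lubetzky and Peres [14] and Sardari [19] proved that typical *graph* distances in Ramanujan graphs are $(1+o(1))\log_{d-1}n$. The unweighted diameter behaves differently. It is at most $(2+o(1))\log_{d-1}n$, and it is at least $(\frac43-o(1))\log_{d-1}n$ for some of the graphs of [15]; see [19]. Its asymptotic value for those graphs is an open problem. Theorem 1.2 shows that exponential weights remove this dependence on the particular graph. To our knowledge, it is the first determination of the weighted diameter for explicit expanders of bounded degree.

The constant $C_d$ was found by Fountoulakis and Panagiotou [10] for random regular graphs. The sharp results for deterministic expanders in [10] and [18] require degrees tending to infinity. The asynchronous push protocol is first-passage percolation with exponential weights of mean $d$, so Theorem 1.2 gives it the broadcast time $(\frac{2(d-1)}{d-2}+o_p(1))\log n$. Hence, for $d\ge4$, the comparison of the two protocols made for random graphs in [3] holds on every Ramanujan graph.

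Our results are first-order asymptotics for bounded degrees. Unlike [4], we do not allow vertices of degree one or two. When $c<\infty$ and $\Theta>0$, we do not know whether the upper bounds in (1.2) and (1.3) are attained.

### 1.3. Overview of the proof and organization of the paper

As in [9] and [4], the term $1/\Gamma$ comes from vertices all of whose edges are long. The difficulty is the passage through the rest of the graph, which must be controlled for all pairs of vertices at once.

We count walks with $a\log_\nu n$ edges. Following [14, 15, 19], the spectrum gives their number between all pairs when $a>2$, and between most pairs when $1<a<2$. To find a light walk among them, we must bound how much two walks overlap. We cut a walk into a bounded number of blocks and record one meeting point per block. The overlap is then controlled by boundedly many entries of the matrices $A_k$, whatever short cycles the graph has.

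For $a<2$, this works for all but $n^{1-(a-1)^2+o(1)}$ targets per source. The exceptional targets are reached by longer walks. They are too few to include the slowest vertices, and $\Theta$ measures the balance between these two effects.

Section 2 contains preliminary estimates. Sections 3 and 4 prove the upper and lower bounds, and Section 4 also proves Theorem 1.4. Theorems 1.2 and 1.5 are derived in Section 5.

**Basic notation.** We put $L=\log_\nu n$. Graph distance is denoted by $d_G$, and $B(x,r)$ is the ball for $d_G$; it has at most $\Delta^{r+1}$ vertices. We write $w_1,w_2,\dots$ for independent copies of $w$. An event holds w.h.p. if its probability tends to one.

## 2. First-passage percolation in $G_n$

**Lemma 2.1.** *The function $\tau$ is finite, convex and continuous on $[1,\infty)$. We have $\tau\ge\tau(a_*)=1/\alpha$, and $\tau(a)>1/\alpha$ for $a>a_*$.*

*If $a>1$ and $t>\tau(a)$, then for all small $\sigma>0$ and all large $b$,*
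$$\mathbb P\Big(w_1+\dots+w_b\le \frac{bt\log\nu}{a}\Big)\ge z^{-b},\qquad\text{where } z=\nu^{(a-1-\sigma)/a}.\tag{2.1}$$

*Proof.* The function $\tau$ is a supremum of affine functions, and it is finite because $\psi(\theta)\le\theta\,\mathbb Ew$. So it is convex and continuous. Taking $\theta=\alpha$ in (1.1) gives $\tau\ge1/\alpha$. Bounding the concave function $\psi$ by its tangent at $\alpha$ gives $\tau(a_*)\le1/\alpha$. For $a>a_*$, the quotient in (1.1) has positive derivative at $\theta=\alpha$, so $\tau(a)>1/\alpha$.

Take $t'\in(\tau(a),t)$ and put $x=t'\log\nu/a$. Then
$$\psi(\theta)-\theta x\le\min\Big\{\psi(\theta),\ \frac{\log\nu}{a}\big(a-1-\theta(t'-\tau(a))\big)\Big\}.$$
Hence $\sup_{\theta>0}(\psi(\theta)-\theta x)<(1-1/a)\log\nu$, and (2.1) follows from Cramér's theorem. ∎

We will often use the Chernoff bound
$$\mathbb P(w_1+\dots+w_k\le t\log n)\le n^{\theta t}e^{-k\psi(\theta)}.\tag{2.2}$$
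Take $\theta$ with $\psi(\theta)\ge1+\log\Delta$. Then, for $C=C(t)$ large enough, the expected number of paths in $G_n$ with more than $C\log n$ edges and weight at most $t\log n$ is $O(1/n)$. We may therefore disregard such paths. Taking $\theta=\alpha$ for the remaining paths gives, uniformly in $x$,
$$\sum_y\mathbb P(\mathrm{dist}_w(x,y)\le t\log n)\lesssim n^{\alpha t}.\tag{2.3}$$

Fix an integer $K$. Let $T_x$ be the least $t$ such that at least $K$ vertices lie within weighted distance $t$ of $x$. Let $W_{xy}$ be the total weight of the edges meeting $B(x,K)\cup B(y,K)$.

**Lemma 2.2.** *For large $n$ and all $x,y$, we have $\delta T_x\le W_{xx}$, and*
$$\mathrm{dist}_w(x,y)\le T_x+T_y\qquad\text{or}\qquad \delta(T_x+T_y)\le W_{xy}.$$
*For any given set of at most $n^s$ pairs and any $\eta>0$, w.h.p. all pairs in the set satisfy $W_{xy}/\delta\le(s/\Gamma+\eta)\log n$.*

*Proof.* For $t<T_x$, the weighted ball of radius $t$ around $x$ is connected and has fewer than $K$ vertices. So it has at least $\delta$ boundary edges, all meeting $B(x,K)$. Let $l_x(e)$ be the total time before $T_x$ during which $e$ is a boundary edge. Then $l_x(e)\le w_e$ and $\delta T_x\le\sum_el_x(e)$.

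Suppose that $\mathrm{dist}_w(x,y)>T_x+T_y$, and that $l_x(e)$ and $l_y(e)$ are both positive. The two balls reach $e$ at different endpoints, so
$$\mathrm{dist}_w(x,y)\le T_x-l_x(e)+w_e+T_y-l_y(e).$$
Thus $l_x(e)+l_y(e)\le w_e$ for every edge, which proves the second claim.

Finally, $W_{xy}$ is a sum of boundedly many weights. So $\mathbb Ee^{\theta W_{xy}}=O(1)$ for each $\theta<c$, and the last claim follows by a union bound. ∎

## 3. Proof of the upper bound

We use two propositions, whose proofs are given at the end of this section. The first takes us from any vertex to the whole of a nearby ball of polynomial size.

**Proposition 3.1.** *For each $\eta>0$ there are $K$ and $\beta>0$ such that the following holds w.h.p., with $R=\lceil\beta\log n\rceil$. For every vertex $x$ there is $x'\in B(x,\eta\log n)$ with*
$$\mathrm{dist}_w(x,y)\le T_x+\eta\log n\qquad\text{for all }y\in B(x',R).$$
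*The constant $\beta$ may be taken arbitrarily small.*

The second joins two such balls. Put $a_0=\log\nu/\log(\nu/\rho)\ge2$. Under (R) we have $a_0=2$, and under (G) we have $a_0\le a_*$. We distinguish three cases:

- (I) $\rho=\sqrt\nu$ and $a>2$;
- (I′) the girth is $\Omega(\log n)$ and $a>a_0$;
- (II) $\rho=\sqrt\nu$ and $1<a<2$.

**Proposition 3.2.** *In each of these cases, let $t>\tau(a)$, let $\eta,\beta>0$, and put $R=\lceil\beta\log n\rceil$. There are a deterministic set $\mathcal B$ of ordered pairs and a constant $\kappa>0$ such that, for large $n$ and all $(x,y)\notin\mathcal B$,*
$$\mathbb P\big(\mathrm{dist}_w(B(x,R),B(y,R))>t\log n\big)\le\exp(-n^{\kappa}).$$
*In cases (I) and (I′), the set $\mathcal B$ is empty. In case (II), each $x$ has at most $n^{1-(a-1)^2+\eta}$ partners $y$ with $(x,y)\in\mathcal B$.*

### 3.1. Proof of the upper bounds in Theorem 1.3

Fix $\xi>0$. By Lemma 2.1 we can choose $a_*<a_1<\dots<a_p$ with
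$$a_p>a_0,\qquad\tau(a_1)\le1/\alpha+\xi,\qquad \tau(a_j)\le\tau(a_{j-1})+\xi .$$
We take $p=1$ under (G) or when $a_*\ge2$. Otherwise we take $a_{p-1}<2$.

Let $\eta$ be small. Apply Proposition 3.1, and then Proposition 3.2 for each $a_j$ with $t=\tau(a_j)+\eta$. Call $(x,y)$ *$j$-bad* if $B(x,\eta\log n)\times B(y,\eta\log n)$ meets the exceptional set for $a_j$. No pair is $p$-bad. For $j<p$, each $x$ is the first entry of at most $n^{1-(a_j-1)^2+O(\eta)}$ pairs that are $j$-bad. By a union bound, w.h.p.
$$\mathrm{dist}_w(x,y)\le T_x+T_y+(\tau(a_j)+3\eta)\log n\quad\text{whenever $(x,y)$ is not $j$-bad.}\tag{3.1}$$

The pair $(u,v)$ is w.h.p. not $1$-bad, and $T_u$ and $T_v$ are $O_p(1)$. This gives the upper bound for the typical distance.

Let $V_j(x)$ be the set of $y$ for which $j$ is the least index such that $(x,y)$ is not $j$-bad. Then $|V_j(x)|\le n^{s_j+O(\eta)}$, where $s_1=1$ and $s_j=1-(a_{j-1}-1)^2$ for $j>1$. By the definition of $\Theta$,
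$$\tau(a_j)+s_j/\Gamma\le1/\alpha+1/\Gamma+\Theta+\xi.\tag{3.2}$$
By Lemma 2.2, w.h.p. $T_y\le(s_j/\Gamma+O(\eta))\log n$ for all $y\in V_j(u)$. Together with (3.1) and (3.2), this gives the upper bound in (1.2).

For the diameter, note that there are at most $n^{1+s_j+O(\eta)}$ pairs with $y\in V_j(x)$. By Lemma 2.2, w.h.p. each of them satisfies
$$\mathrm{dist}_w(x,y)\le T_x+T_y\le(2/\Gamma+2\eta)\log n
\qquad\text{or}\qquad
T_x+T_y\le\big((1+s_j)/\Gamma+O(\eta)\big)\log n .$$
In the second case we apply (3.1) and (3.2). Letting $\eta$ and $\xi$ tend to zero gives the upper bound in (1.3). ∎

Taking $j=p$ in (3.1), with $a_p$ close to $\max(a_*,2)$, also shows that under (R) any given pair satisfies
$$\mathrm{dist}_w(x,y)\le\big(\tau(\max(a_*,2))+o_p(1)\big)\log n.\tag{3.3}$$

### 3.2. Proof of Proposition 3.1

Fix $c_0>0$ with $C_0:=\mathbb Ee^{c_0w}<\infty$. We first show that, for a large constant $M$, w.h.p. every connected set $S$ of size $k\le\sqrt n$ has at least $hk/2$ boundary edges of weight at most $M(1+\log n/k)$.

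If this fails for $S$, then at least $hk/2$ of its boundary edges are heavier than that. This has probability at most
$$2^{\Delta k}\big(C_0e^{-c_0M(1+\log n/k)}\big)^{hk/2}.$$
There are at most $n(e\Delta)^k$ connected sets of size $k$, so the claim follows by a union bound.

Given $x$, let $S_0$ consist of the $K$ vertices nearest to $x$ for $\mathrm{dist}_w$. This is a connected subset of $B(x,K)$. Obtain $S_{j+1}$ from $S_j$ by adding the endpoints of the light boundary edges just described. With $\omega=1+h/(2\Delta)$, we have $|S_{j+1}|\ge\omega|S_j|$ as long as $|S_j|\le\sqrt n$.

Let $R'=\lceil3R\log\Delta/\log\omega\rceil$. If $\beta$ is small, then $S_{R'}\subset B(x,K+R')\subset B(x,\eta\log n)$ and $|S_{R'}|\ge\Delta^{3R}$. If moreover $K$ is large, all vertices of $S_{R'}$ lie within weighted distance
$$T_x+MR'+\frac{M\log n}{K(1-1/\omega)}\le T_x+\frac\eta2\log n$$
of $x$.

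Call $x'$ *fast* if it is joined to every vertex of $B(x',R)$ by a path inside that ball of weight at most $\frac\eta2\log n$. For small $\beta$,
$$\mathbb P(x'\text{ is not fast})\le\Delta^{R+1}C_0^R\,n^{-c_0\eta/2}\le n^{-c_0\eta/3},\qquad |B(x,K+R')|\le n^{c_0\eta/6}.\tag{3.4}$$
These events are independent for vertices at mutual distance more than $2R+2$. Take an integer $N>12/(c_0\eta)$. By (3.4), w.h.p. no ball $B(x,K+R')$ contains $N$ such separated vertices that all fail to be fast. But $S_{R'}$ contains at least $\Delta^{R-3}\ge N$ separated vertices. So it contains a fast vertex $x'$, as required. ∎

### 3.3. Proof of Proposition 3.2

Choose small constants $\sigma,\beta_1>0$. Then choose $\beta_2$ much smaller than both, and finally $\varepsilon$ much smaller than $\beta_2^2$. Constants implicit in $O(\cdot)$ below do not depend on these four numbers. Put
$$r=\lfloor\beta_1L\rfloor,\qquad b=\lfloor\beta_2L\rfloor,\qquad z=\nu^{(a-1-\sigma)/a}.$$
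We may assume that $r+b\le R$ and that (2.1) holds. We have $\rho<z<\nu$ in cases (I) and (I′), and $1<z<\rho$ in case (II).

For each pair $(x,y)$, Condition 1.1 provides $\ell\in[aL,aL+q+1]$ with $M_\ell(x,y)\gtrsim\nu^\ell/n$. Write
$$\Lambda=\nu^\ell/n,\qquad\text{so that}\qquad z^\ell\asymp n^{-\sigma}\Lambda .$$
In this subsection, a *walk* is a non-backtracking walk $\gamma=(x_0,\dots,x_\ell)$ from $x$ to $y$.

For $0\le k,s\le\ell$, call a pair of vertices $(x',y')$ *$(k,s)$-heavy* if
$$E_k(x',y')>\rho^{k-s}Q_s,\qquad\text{where } Q_s=n^\varepsilon\min(z,\rho)^{(s-2b)_+}.\tag{3.5}$$
In case (I′), replace (3.5) by $d_G(x',y')<\min(s,2b)$.

Call indices $i\le j$ *admissible* if they lie in $[r,\ell-r]$ in cases (I) and (I′), or in $[0,\ell]$ in case (II). A walk is *regular* if $(x_i,x_j)$ is not $(k,j-i)$-heavy for any $k\le\ell$ and any admissible $i\le j$.

**Lemma 3.3.** *Outside a set $\mathcal B$ of pairs of the size stated in Proposition 3.2, the number of regular walks from $x$ to $y$ is $\gtrsim\Lambda$.*

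*Proof.* Fix $\ell$, $k$ and admissible $i\le j$. Put $s=j-i$. Let $H$ be obtained from $A_s$ by setting to zero all entries at pairs that are not $(k,s)$-heavy. Let $h_s$ be its largest row sum. Since $H$ is symmetric and nonnegative, $\|H\|\le h_s$. We claim that
$$h_s\lesssim n^{-\varepsilon}\nu^s\quad\text{in all cases},\tag{3.6}$$
$$h_s\le n^{O(\beta_2)}(\rho^s+\nu^s/n)\quad\text{in cases (I) and (I′)},\tag{3.7}$$
$$h_s\le n^{O(\sigma)}\nu^sz^{-s}\quad\text{in case (II)}.\tag{3.8}$$

In case (I′), we have $H=0$ if $s$ is at most half the girth. For larger $s$, we have $h_s\lesssim\Delta^{2b+1}(\rho^s+\nu^s/n)$. This gives (3.7), and it gives (3.6) because $s=\Omega(\log n)$.

Now let $\rho^2=\nu$. Each row of $E_k$ has $\ell^2$-norm $\lesssim\rho^k$. So the set $D$ of heavy partners of a given vertex has size $\lesssim\nu^s/Q_s^2$. By Cauchy–Schwarz, the sum of the corresponding row of $A_s$ over $D$ is $\lesssim|D|\nu^s/n+\rho^s|D|^{1/2}$. Therefore
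$$h_s\lesssim\frac{\nu^s}{Q_s}+\frac{\nu^{2s}}{nQ_s^2}.\tag{3.9}$$
In case (I), the right side is at most $n^{-\varepsilon}(\rho^{s+2b}+\rho^{4b}\nu^s/n)$ and at most $2n^{-\varepsilon}\nu^s$. This gives (3.6) and (3.7).

In case (II), we have $Q_s\ge z^{s-2b}$ and $\nu^s/n=O(n^\sigma z^s)$. Substituting in (3.9) gives (3.8). For $s>L$, (3.8) implies (3.6). For $s\le L$, (3.6) follows from (3.9), since $\nu^s\le n$. This proves the claim.

The number of walks for which $(x_i,x_j)$ is $(k,s)$-heavy is at most $N(x,y)$, where
$$N=A_iHA_{\ell-j}=M_iHA_{\ell-j}+E_iHM_{\ell-j}+E_iHE_{\ell-j}.$$
The row sums of $|E_i|\le A_i+M_i$ are $\lesssim\nu^i$. So the entries of the first two terms are $\lesssim\nu^{\ell-s}h_s/n\lesssim n^{-\varepsilon}\Lambda$. The third term has norm $\lesssim\rho^{\ell-s}h_s$.

Put $(x,y)$ in $\mathcal B$ if $|E_\ell(x,y)|$ or $N(x,y)$ exceeds $n^{-\varepsilon/2}\Lambda$ for some $\ell,k,i,j$. There are $O(\log^3n)$ choices of these indices. Hence every pair outside $\mathcal B$ has $\gtrsim\Lambda$ regular walks.

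In cases (I) and (I′), we have $\|E_\ell\|\lesssim z^\ell\lesssim n^{-\sigma}\Lambda$. Also $\ell-s\ge2r$, so (3.7) gives
$$\rho^{\ell-s}h_s\le n^{O(\beta_2)}\big(n^{-\sigma}+(\rho/\nu)^{2r}\big)\Lambda .$$
By the choice of $\beta_2$ and $\varepsilon$, the set $\mathcal B$ is empty for large $n$.

In case (II), fix $x$ and write $s=\lambda L$. We bound the number of $y$ with $N(x,y)>n^{-\varepsilon/2}\Lambda$ in two ways, using (3.8) each time. The row sums of $N$ are $\lesssim\nu^{\ell-s}h_s$, which gives the bound
$$n^{1+O(\sigma)}z^{-s}=n^{1-\lambda(a-1)/a+O(\sigma)}.$$
The bound on the $\ell^2$-norm of a row of $E_iHE_{\ell-j}$ gives
$$n^{2+O(\sigma)}\nu^{s-\ell}z^{-2s}=n^{2-a+\lambda(2-a)/a+O(\sigma)}.$$
The first exponent decreases in $\lambda$ and the second increases. At $\lambda=a(a-1)$, both equal $1-(a-1)^2+O(\sigma)$. So the smaller one never exceeds this value.

Finally, $|E_\ell(x,y)|>n^{-\varepsilon/2}\Lambda$ for at most $n^{2-a+O(\varepsilon)}$ vertices $y$, and $2-a\le1-(a-1)^2$. Taking $\sigma$ small completes the proof. ∎

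Put $J=\lfloor(\ell-2r)/b\rfloor=O(1/\beta_2)$. The *middle* of a walk $\gamma$ is $(x_r,\dots,x_{r+Jb})$. It consists of $J$ *blocks* of $b$ steps, and consecutive blocks share an endpoint. For another walk $\gamma'$, let $m(\gamma,\gamma')$ be the number of blocks of $\gamma$ that contain a vertex of the middle of $\gamma'$.

**Lemma 3.4.** *There is $\kappa_1>0$ such that, for large $n$ and every regular walk $\gamma$,*
$$\sum_{\gamma':\,m(\gamma,\gamma')\ge1}z^{b\,m(\gamma,\gamma')}\le n^{-\kappa_1}\Lambda.$$

*Proof.* Let $m=m(\gamma,\gamma')\ge1$. In each of the $m$ blocks, choose an index $i$ such that $x_i$ is visited by the middle of $\gamma'$, and choose a time of such a visit. Order these by time, obtaining indices $i_1,\dots,i_m$ and times $t_1\le\dots\le t_m$. Add $i_0=t_0=0$ and $i_{m+1}=t_{m+1}=\ell$. There are at most $(\ell+1)^{2J+1}=n^{o(1)}$ possible lists, so it suffices to treat one list.

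The list cuts $\gamma'$ into $m+1$ pieces. For $0\le f\le m$, put $k_f=t_{f+1}-t_f$ and $s_f=|i_{f+1}-i_f|$. Then
$$\sum_fk_f=\ell,\qquad\sum_fs_f\ge\ell,\qquad k_0,k_m\ge r .$$
Put $\phi_f=\min(s_f,2b)$. We claim that
$$mb\le2b+\sum_{f=1}^{m-1}\phi_f.\tag{3.10}$$
Split the sequence $i_1,\dots,i_m$ into groups by cutting at each jump of size at least $2b$. A group of $g$ indices, chosen in distinct blocks, has range at least $(g-2)b$. So its internal jumps contribute at least $(g-2)b$ to the sum. Each cut contributes $2b$, and (3.10) follows.

The contribution of the list is therefore at most $z^{2b}\prod_fF_f$, where
$$F_f=A_{k_f}(x_{i_f},x_{i_{f+1}})\,z^{\phi_f}.$$
We now bound $F_f$, dropping the index $f$.

*Case (II).* Regularity and Condition 1.1 give
$$F\le n^\varepsilon\big(z^{2b}\nu^k/n+\rho^{k-s}z^s\big).$$

*Case (I).* For an inner piece, regularity says that $E_k\le n^\varepsilon\rho^{k-\phi}$. If $k\ge\phi$, then $F\le n^\varepsilon(z^{2b}\nu^k/n+z^k)$, because $\rho<z$.

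If $k<\phi\le2b$, then $M_k\le1/2$. So either $A_k=0$, or $\rho^{\phi-k}\le2n^\varepsilon$ and $A_k\le2n^\varepsilon$. Since $z<\rho^2$, we obtain $F\le8n^{3\varepsilon}z^k$.

For the two end pieces, we use Condition 1.1 directly:
$$F\lesssim z^{2b}(\nu^k/n+z^k).\tag{3.11}$$

*Case (I′).* We use (3.11) for the end pieces and for the pieces of length at least half the girth. There are $O(1)$ of these. For any other piece we have $A_k\le1$, and by regularity $A_k\ne0$ implies $k\ge\phi$. Thus $F\le z^k$.

Since $\varepsilon J=O(\beta_2)$, in all three cases the contribution of the list is at most
$$n^{O(\beta_2)}\prod_{f=0}^m\big(z^{2b}\nu^{k_f}/n+Y_f\big).\tag{3.12}$$
Here $Y_f=z^{k_f}$ in cases (I) and (I′), and $Y_f=\rho^{k_f-s_f}z^{s_f}$ in case (II). With $\zeta=\max(z,\rho)<\nu$, we have
$$Y_f\le\zeta^{k_f},\qquad\prod_fY_f\le z^\ell .$$
In case (II), these inequalities use $z<\rho$ and $\sum_f s_f\ge\ell$.

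Expand the product in (3.12) into its boundedly many terms.

- The term with no factor $1/n$ is at most $z^\ell=O(n^{-\sigma}\Lambda)$.
- A term with exactly one factor $1/n$ contains $Y_0$ or $Y_m$. It is therefore at most $z^{2b}(\zeta/\nu)^r\Lambda$.
- Every other term is at most $z^{4b}\Lambda/n$.

Since $\beta_2$ is much smaller than $\sigma$ and $\beta_1$, the lemma follows. ∎

We finish with Suen's inequality, in the form given by Janson [12, Theorem 3]. Let $I_i$ be indicator variables with a dependency graph $\sim$. This means that any two disjoint subfamilies with no edge between them are independent. Put
$$\mu=\sum_i\mathbb EI_i,\qquad D=\sum_{\{i,j\}:\,i\sim j}\mathbb EI_iI_j,\qquad D'=\max_i\sum_{j\sim i}\mathbb EI_j .$$
Then
$$\mathbb P\Big(\sum_iI_i=0\Big)\le\exp\Big(-\min\Big\{\frac{\mu^2}{8D},\frac{\mu}{6D'},\frac\mu2\Big\}\Big).\tag{3.13}$$

Fix $(x,y)\notin\mathcal B$. For each regular walk $\gamma$, attach a variable to each step of its middle, as follows. If the step $x_i\to x_{i+1}$ is such that $x_i$ does not occur again in the middle, call the step *final* and attach the weight of its edge. To every other step, attach a new independent copy of $w$, used for this walk and this step only. Distinct final steps use distinct edges, so the $Jb$ variables of $\gamma$ are i.i.d.

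Let $I_\gamma$ indicate that, in each block, the variables sum to at most $bt\log\nu/a$. Then $\mathbb EI_\gamma=\pi^J$, where $\pi\ge z^{-b}$ by (2.1).

Following the final steps leads from $x_r\in B(x,R)$ to $x_{r+Jb}\in B(y,R)$. Since $Jb\le aL$, the event $I_\gamma=1$ gives a path of weight at most $t\log n$ between these two balls.

Put $\gamma\sim\gamma'$ if the two walks are distinct and their middles share a vertex. This is a dependency graph. The variables in blocks of $\gamma$ that avoid the middle of $\gamma'$ are independent of $I_{\gamma'}$. Hence
$$\mathbb EI_\gamma I_{\gamma'}\le\pi^{2J-m(\gamma,\gamma')}\le\pi^{2J}z^{b\,m(\gamma,\gamma')}.$$
Lemmas 3.3 and 3.4 now give
$$\mu\gtrsim\Lambda\pi^J\gtrsim n^\sigma,\qquad D\lesssim n^{-\kappa_1}\mu^2,\qquad D'\lesssim n^{-\kappa_1}\mu .$$
Proposition 3.2 follows from (3.13). ∎

## 4. Proof of the lower bound

### 4.1. Proof of the lower bounds in Theorem 1.3

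The lower bound for $\mathrm{dist}_w(u,v)$ follows from (2.3).

To locate the number of edges, write $k=aL$. By (2.2), the expected number of paths from $u$ to $v$ with $k$ edges and weight at most $t\log n$ is $\lesssim n^{\Phi}$, where
$$\Phi=-1+\theta t+a\big(1-\psi(\theta)/\log\nu\big).\tag{4.1}$$
For $t=1/\alpha$ and $\theta=\alpha+\xi$, we have $\Phi=(\xi/\alpha)(1-a/a_*)+O(\xi^2)$. If $a$ is bounded and $|a-a_*|\ge\eta$, a small $\xi$ of the appropriate sign makes $\Phi$ uniformly negative. It remains negative when $t$ is slightly larger. Together with the upper bound for the distance, this proves the statement on the number of edges.

If $c=\infty$, the lower bounds in (1.2) and (1.3) now follow. Otherwise we use slow vertices, as in [9] and [4]. Choose a set $U$ of $n^{1-o(1)}$ vertices of degree $\delta$, at graph distance at least three from each other and from $u$.

Call $x\in U$ *slow* if all its edges have weight greater than $(1-\eta)\log n/\Gamma$. These events are independent and have a common probability $\pi=n^{-1+\eta+o(1)}$. So w.h.p. there are at least $\pi|U|/2=n^{\eta+o(1)}$ slow vertices.

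Call distinct $x,y\in U$ *close* if some path avoiding $x$ and $y$ joins a neighbor of $x$ to a neighbor of $y$ and has weight at most $(1-\eta)\log n/\alpha$. This event is independent of the weights at $x$ and $y$. By (2.3), the expected number of close pairs of slow vertices is
$$\lesssim\pi^2|U|\,n^{1-\eta}=o(\pi^2|U|^2).$$
Thus w.h.p. some pair of slow vertices is not close. Its distance is at least $(1-\eta)(1/\alpha+2/\Gamma)\log n$.

Similarly, consider the slow vertices $x$ that have a neighbor joined to $u$, avoiding $x$, by a path of weight at most $(1-\eta)\log n/\alpha$. Their expected number is $\lesssim\pi n^{1-\eta}=o(\pi|U|)$. So w.h.p. some slow vertex is not of this kind, which gives the lower bound in (1.2). This completes the proof of Theorem 1.3. ∎

### 4.2. Proof of Theorem 1.4

We attach two deep trees to a random regular graph. A similar gluing is used, for a different purpose, by Alon, Ganguly and Srivastava [1].

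By Friedman's theorem [11], there are $d$-regular graphs $G'$ on $N$ vertices that have two properties. All eigenvalues except the top one have absolute value at most $2\sqrt\nu+o(1)$. For some $R\to\infty$ with $R=o(\log N)$, the $2R$-neighborhoods of most edges induce trees.

Choose greedily $N^{1-o(1)}$ edges whose $2R$-neighborhoods are disjoint trees. Keep exactly $d\nu^k$ of them, with $k=(1-o(1))\log_\nu N$, and delete these edges from $G'$.

Take two new trees of depth $k$, with roots $u$ and $u'$, in which all non-leaves have degree $d$. Each tree has $d\nu^{k-1}$ leaves. For each deleted edge, join one endpoint to a leaf of the first tree and the other endpoint to a leaf of the second, using every leaf $\nu$ times. The resulting graph $G$ is simple and $d$-regular. It has $n=N+o(N)$ vertices, and
$$d_G(u,u')\ge2k=(2-o(1))L .$$

Let $Z$ consist of the new vertices and the endpoints of the deleted edges. The $R$-neighborhood of $Z$ induces a forest and has $o(n)$ vertices. Define
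$$\chi_1=\cos\varphi,\qquad\chi_2=\sin\varphi,\qquad\varphi(x)=\frac\pi2\min\{d_G(x,Z)/R,\,1\}.$$
For adjacent $x,y$, we have $\chi_1(x)\chi_1(y)+\chi_2(x)\chi_2(y)=1-O(R^{-2})$. So, for the adjacency matrix $A$ of $G$ and a unit vector $f\perp\mathbf1$,
$$\langle f,Af\rangle=\langle\chi_1f,A\chi_1f\rangle+\langle\chi_2f,A\chi_2f\rangle+o(1).$$

The vector $\chi_1f$ is supported on a forest. So the first term has absolute value at most $2\sqrt\nu\,\|\chi_1f\|^2$.

The vector $\chi_2f$ vanishes on $Z$, so the second term can be computed in $G'$. Since $\chi_2=1$ outside a set of size $o(n)$, we have $\langle\chi_2f,\mathbf1\rangle=o(\sqrt n)$. So the second term has absolute value at most $2\sqrt\nu\,\|\chi_2f\|^2+o(1)$.

Adding the two bounds shows that $G$ is connected and asymptotically Ramanujan.

Every path from $u$ to $u'$ has $aL$ edges with $a\ge2-o(1)$. For such lengths, $A_{aL}(u,u')\lesssim\nu^{aL}/n$, so the first moment bound (4.1) applies to this pair.

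Let $1/\alpha<t<\tau(2)$. Choose $\theta$ for which the quotient in (1.1) at $a=2$ exceeds $t$. Then $\theta>\alpha$. Indeed, for $\theta\le\alpha$ that quotient is nonincreasing in $a$, and so is at most $\tau(a_*)=1/\alpha$. It follows that $\Phi$ is negative at $a=2$ and decreasing in $a$. Hence $\mathrm{dist}_w(u,u')>t\log n$ w.h.p.

The matching upper bound is (3.3). If $c=\infty$ and $a_*<2$, then $\Theta=\tau(2)-1/\alpha$. The remaining statements therefore follow from (1.3). ∎

## 5. Exponential weights and the push protocol

**Lemma 5.1.** *Suppose that $4/3\le a_*<2$.*

*(i) If $\Gamma(\tau(2)-1/\alpha)\le8/9$, then $\Theta=0$.*

*(ii) If $\psi(\theta)\le m\theta+I$ for all $\theta>0$, where $I<\log\nu$, then*
$$\tau(2)\le\frac{m}{\min\{\log\nu-I,\ \frac12\log\nu\}} .$$

*Proof.* For $a\in[a_*,2]$, convexity gives $\tau(a)-1/\alpha\le(\tau(2)-1/\alpha)\frac{a-a_*}{2-a_*}$. Moreover,
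$$\frac{a-a_*}{2-a_*}\le\frac32\Big(a-\frac43\Big)\le\frac98(a-1)^2 .$$
This proves (i).

For (ii), we may increase $I$ so that $I\ge\frac12\log\nu$. Then $a=\log\nu/(\log\nu-I)\ge2$, and (1.1) gives $\tau(2)\le\tau(a)\le m/(\log\nu-I)$. ∎

### 5.1. Proof of Theorem 1.2

Here $\psi(\theta)=\log(1+\theta)$, $\alpha=\nu-1$ and $\Gamma=\delta$. The row sums of $A_k$ are at least $(\delta-1)^k$, so $\nu\ge\delta-1\ge2$. Thus
$$a_*=\frac{\nu\log\nu}{\nu-1}\ge2\log2>\frac43 .$$
If $a_*\ge2$, then $\Theta=0$ by definition. Otherwise, apply Lemma 5.1(ii) to the tangent of slope $m=3/(4\nu)$, for which $I=m-1-\log m$. For $\nu\ge2$,
$$\log\nu-I=1+\log\tfrac34-\frac3{4\nu}\le\tfrac12\log\nu .$$
Hence $\tau(2)\le1/(0.949\nu-1)$, and
$$\Gamma\Big(\tau(2)-\frac1\alpha\Big)\le\frac{0.051\,\nu(\nu+1)}{(0.949\nu-1)(\nu-1)}\le0.35 .$$
The last bound holds because the middle expression decreases in $\nu$. So $\Theta=0$, and Theorem 1.3 applies.

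For the last assertion of the theorem, apply Lemma A.1 with $\rho=\max(\sqrt\nu,d/e)$. Either (R) holds, or $\rho=d/e\le\nu e^{1/\nu-1}=\nu^{1-1/a_*}$ and (G) holds. ∎

### 5.2. Proof of Theorem 1.5

Let $w(x,y)$ be the number of rounds from the time $x$ is informed until it first calls $y$. The broadcast time is the flooding time for these directed weights. They have three properties.

1. Each weight is geometric on $\{1,2,\dots\}$ with parameter $1/d$.
2. The vectors $w(x,\cdot)$ are independent for different $x$.
3. For distinct directed edges, $\mathbb P(w(e_i)>t_i\text{ for all }i)\le\prod_i\mathbb P(w>t_i)$.

Property 3 follows, round by round, from $1-j/d\le(1-1/d)^j$. It implies the corresponding product bound for positive exponential moments. With $\nu=d-1$, we have
$$\psi(\theta)=\log(de^\theta-\nu),\qquad\alpha=\log\frac{2\nu}d,\qquad\psi'(\alpha)=2,\qquad\Gamma=d\log\frac d\nu .$$
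In particular, $C_d=1/\alpha+1/\Gamma$.

We check that (1.2) holds in this model. Weights along a self-avoiding path are i.i.d., so (2.2) and (2.3) hold. The proof of Proposition 3.2 is unchanged: final steps start at distinct vertices, and the dependency graph was defined by shared vertices.

At the target, we apply Proposition 3.1 and the bounds on $T_y$ in Lemma 2.2 to the reversed weights. Their proofs use only property 3, independence along paths and independence of distant balls. At the source, (3.4) shows that w.h.p. all of $B(u,R)$ is informed within $\eta\log n$ rounds. So Section 3.1 gives the upper bound in (1.2).

For the lower bound, call $x\in U$ slow if all its incoming weights exceed $(1-\eta)\log n/\Gamma$. These weights belong to distinct vertices. They are independent of the weight of any path from $u$ stopped on first reaching a neighbor of $x$. So the argument of Section 4.1 applies.

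It remains to show that $\Theta=0$ for $d\ge4$, and we may assume $a_*<2$. Here $a_*=\log\nu/(2\alpha)$. The inequality $a_*\ge4/3$ is equivalent to $(\nu+1)\nu^{-5/8}\ge2$, which holds for $\nu\ge3$. Also $\Gamma\le4\log\frac43<1.151$.

Lemma 5.1(ii), applied to the tangent at $\alpha$, gives $\tau(2)-1/\alpha\le4/\log\nu-1/\alpha$. For $\nu=4,5,6$, the right side is less than $0.76$, $0.53$ and $0.38$, respectively. For $\nu\ge7$, it is at most $4/\log7-1/\log2<0.62$.

For $\nu=3$, the tangent at $\theta=\log2$ has slope $8/5$ and intercept less than $\frac12\log3$. It gives $\tau(2)-1/\alpha\le3.2/\log3-1/\log\frac32<0.45$.

Since $1.151\cdot0.76<8/9$, Lemma 5.1(i) gives $\Theta=0$ for all $d\ge4$.

For $d=3$, we have $a_*<2$, and taking $\theta=\log2$ in (1.1) gives
$$\tau(2)\ge3/\log2>4.32>4.30>C_3 .$$
The lower bound in Section 4.2 uses only independence along paths. So, on the graphs constructed there, the broadcast from $u$ takes more than $4.32\log n$ rounds w.h.p. ∎

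## Appendix: Graphs satisfying Condition 1.1

**Lemma A.1.** *Let $G_n$ be connected and $d$-regular, with $d\ge3$. Let $\nu=d-1$ and $\rho\in[\sqrt\nu,\nu)$. Suppose that all eigenvalues other than $\pm d$ have absolute value at most $\rho+\nu/\rho+o(1)$. If $\rho=\sqrt\nu$, or if the girth tends to infinity, then Condition 1.1 holds with $\delta=d$.*

*Proof.* We have $A_k=p_k(A)$, where
$$\sum_kp_k(\lambda)x^k=\frac{1-x^2}{1-\lambda x+\nu x^2}.$$
For an eigenvalue $\lambda\neq\pm d$, both roots of $X^2-\lambda X+\nu$ have modulus at most $\rho+o(1)$. So $|p_k(\lambda)|\le2(k+1)(\rho+o(1))^k$.

Let $M_k$ be the part of $A_k$ on the eigenspaces of $\pm d$. For $k\ge1$, its entries are $d\nu^{k-1}/n$ if $G_n$ is not bipartite. Otherwise they are $2d\nu^{k-1}/n$ or $0$, according to parity. This proves (i) with $q=1$. The bound $|\partial S|\ge h|S|$ follows from Cheeger's inequality.

Suppose that $1\le|S|\le K$ and $|\partial S|<d$. Since $|\partial S|\ge|S|(d+1-|S|)$, we have $|S|\ge d+1$. So $S$ induces a graph of average degree $\bar d\ge d-\frac{d-1}{d+1}>2$. This is impossible if the girth exceeds $K$.

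Now let $\rho=\sqrt\nu$. The $2$-core of the induced graph has average degree at least $\bar d$. By Alon, Hoory and Linial [2], it therefore contains at least $(\bar d-1)^{k-1}$ non-backtracking walks of length $k$. Here $\bar d-1\ge\frac34\nu>\sqrt\nu$. For $k=\lceil L\rceil$, this contradicts the bound $A_k(x,y)\lesssim\nu^{k/2}$ given by (i). ∎

**Random lifts.** Let $Y$ be a fixed simple connected graph of minimum degree $\delta\ge3$. Let $\nu$ be the Perron eigenvalue of its non-backtracking matrix, which is irreducible, and let $G_n$ be a uniform random lift of $Y$. Take $M_k$ to be the part of $A_k$ acting on functions that are constant on fibers. The bounds on $M_k$ and on the row sums follow from the Perron–Frobenius theorem.

Let $B$ be the non-backtracking matrix of $G_n$, restricted to functions with sum zero on each fiber. For fixed $j$, Bordenave and Collins [8] show that $\|B^j\|$ converges in probability to the corresponding norm on the universal cover. The spectral radius on the cover is $\sqrt\nu$ [6]. By submultiplicativity, for each $\eta>0$ we have w.h.p. $\|E_k\|\le C_\eta(\sqrt\nu+\eta)^k$ for all $k$.

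Finally, $G_n$ is w.h.p. $\delta$-connected and has edge expansion bounded below [5]. Thus Condition 1.1 holds in probability with $\rho=\sqrt\nu$, and our results apply after conditioning on the graph.
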